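# The tricritical point and the phase diagram of a solvable double-well model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Solitons pinned to two δ-function wells, each carrying a linear and a nonlinear potential, make it possible to locate exactly the point where a symmetry-breaking transition changes from the first kind to the second. For cubic self-focusing, Kumar *et al.* placed this point at the linear strength $\varepsilon\approx0.074$. We prove that it lies at $\varepsilon\approx0.222$, and we solve the problem for the nonlinearity $|\psi|^{2\mu}\psi$ with an arbitrary power. A closed formula gives the type of the bifurcation at every separation of the wells. Under self-focusing, the type changes exactly once if $\mu<(3+\sqrt{13})/2$, and never otherwise. Under self-defocusing with $\mu\ge1/4$, it changes exactly once if $\mu>(3+\sqrt{13})/2$, and never otherwise. For attractive wells and all self-focusing powers that admit ground states, $0<\mu\le1$, we obtain the whole phase diagram: the asymmetric branch has at most one turning point, and the ground state undergoes exactly one transition.

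## Introduction

### The topic: the order of a symmetry-breaking transition

In a symmetric double-well potential, a strong enough self-focusing (SF) nonlinearity drives the ground state (GS) into one well. A self-defocusing (SDF) nonlinearity acts similarly on the first excited state. This spontaneous symmetry breaking (SSB) already occurs in the self-trapping dimer [1], and it was analyzed rigorously for two linear δ-wells in a uniformly nonlinear medium in Ref. [2].

The asymmetric states branch off at some power $P_b$. The bifurcation is *supercritical* if they emerge with $P>P_b$, and *subcritical* if they emerge with $P<P_b$. A tricritical point separates the two cases. In the two-mode approximation for distant wells, Sacchetti [3] found that the type depends only on the exponent in $|\psi|^{2\mu}\psi$, and changes at

$$\mu_*=(3+\sqrt{13})/2,$$

see also Refs. [4,5]. This approximation does not cover strongly coupled wells. Moreover, the local type alone does not settle the order of the GS transition, since a distant part of the branch could have lower energy.

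### The model

We consider

$$i\psi_z=-\tfrac12\psi_{xx}-\left[\delta(x+\tfrac12)+\delta(x-\tfrac12)\right]\left(\varepsilon+\sigma|\psi|^{2\mu}\right)\psi, \tag{1}$$

with $\mu>0$ and $\sigma=+1$ (SF) or $\sigma=-1$ (SDF). The separation is scaled to 1, so $\varepsilon$ is the product of the linear strength and the physical separation. The power and Hamiltonian are

$$P=\int|\psi|^2dx,\qquad H=\frac12\int|\psi_x|^2dx-\sum_{j=1,2}\left(\varepsilon|\psi_j|^2+\frac{\sigma|\psi_j|^{2\mu+2}}{\mu+1}\right),$$

where $\psi_{1,2}=\psi(\mp\frac12)$. A GS is a minimizer of $H$ in $H^1(\mathbb R)$ at fixed $P$. For a single nonlinear δ-function, see Refs. [6,7].

Mayteevarunyoo, Malomed and Dong [8] solved the cubic case with $\varepsilon=0$, and gave the bifurcation point for $\varepsilon\ne0$. Kumar, Li, Zeng, He and Malomed [9] obtained the cubic solutions for $\varepsilon>0$. Their main result is a switch from a transition of the first kind to one of the second kind at $\varepsilon\approx0.074$. They derived this value by equating $P_b$ to the limiting power of the asymmetric branch, and supported their stability statements by simulations. A quintic problem with a double δ-well has since been studied analytically and numerically [10].

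### Objectives of the work

We correct the threshold of Ref. [9], extend it to all powers, and prove that it governs the GS globally.

**Theorem 1.**

(a) *Let $\sigma=+1$ and $\varepsilon>-1/(2\mu)$. The symmetric family has exactly one SSB point. If $\mu\ge\mu_*$, the bifurcation is subcritical. If $\mu<\mu_*$, it is subcritical for $\varepsilon<\varepsilon_c(\mu)$ and supercritical for $\varepsilon>\varepsilon_c(\mu)$, where $\varepsilon_c$ is the value of (8) at the unique zero of (12). The function $\varepsilon_c$ increases from $-\infty$ to $+\infty$ on $(0,\mu_*)$, and*

$$0.2219<\varepsilon_c(1)<0.2227.$$

(b) *Let $\sigma=-1$, $\mu\ge1/4$ and $\varepsilon>1+1/(2\mu)$. The antisymmetric family has exactly one antisymmetry-breaking point. If $\mu\le\mu_*$, the bifurcation is supercritical. If $\mu>\mu_*$, it is supercritical below a unique value of $\varepsilon$ and subcritical above it.*

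We call a state *stable* if, modulo its phase, it is a nondegenerate local minimum of $H$ at fixed $P$. Conservation of $H$ and $P$ then gives orbital stability. We call it *unstable* if the linearized equation has an exponentially growing mode.

**Theorem 2.** *Let $\sigma=+1$, $0<\mu\le1$ and $\varepsilon>0$. Put $P_\infty=\infty$ for $\mu<1$ and $P_\infty=1$ for $\mu=1$. A GS exists exactly for $0<P<P_\infty$. The symmetric states are stable before the SSB point and unstable after it.*

(a) *If $\varepsilon\ge\varepsilon_c(\mu)$, all asymmetric states are stable, and their power increases from $P_b$ to $P_\infty$. The GS is symmetric for $P\le P_b$ and asymmetric for $P>P_b$. The transition is continuous (second kind).*

(b) *If $\varepsilon<\varepsilon_c(\mu)$, the asymmetric branch has exactly one turning point, at a power $P_f$. It is unstable before this point and stable after it. There is a unique $P_1$, with $P_f<P_1<\min(P_b,P_\infty)$, such that the GS is symmetric for $P<P_1$ and asymmetric for $P>P_1$. Its asymmetry and $dH/dP$ jump at $P_1$ (first kind).*

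*The GS is unique up to phase and reflection, except at $P_1$, where both types are GSs.*

## Results

### Exact analytical solutions and the slope of their power curves

Let $\psi=e^{ikz}U(x)$, $\kappa=\sqrt{2k}$ and $\nu=1/\mu$. A dot denotes $d/d\kappa$. Away from the wells, $U$ is the decaying combination of $e^{\pm\kappa x}$ determined by $U_1$ and $U_2$. The jump conditions for $U_x$ are

$$AU_{1,2}-bU_{2,1}=\sigma|U_{1,2}|^{2\mu}U_{1,2},\qquad b=\frac{\kappa}{2\sinh\kappa},\quad a=be^{\kappa},\quad A=a-\varepsilon. \tag{2}$$

These are the equations of a dimer [1] with coefficients that depend on $k$.

Any real $f\in H^1$ is the sum of such a piecewise exponential function and a function $f_0$ vanishing at both wells. Integration by parts gives

$$\int\left(\tfrac12f_x^2+kf^2\right)dx=a(f_1^2+f_2^2)-2bf_1f_2+\int\left(\tfrac12f_{0x}^2+kf_0^2\right)dx. \tag{3}$$

Differentiating the minimum over $f_0$ with respect to $k$ yields

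$$\kappa P=\dot a\,(U_1^2+U_2^2)+2BU_1U_2,\qquad B=-\dot b.$$

#### Properties of the coefficients

Put $\ell_i=2\kappa/(\kappa^2+\pi^2i^2)$, and define

$$L=\coth\kappa-\frac1\kappa=\sum_{i\ge1}\ell_i,\qquad \Phi=L^2+\frac L\kappa-\dot L=L^2+\sum_{i\ge1}\ell_i^2.$$

Each $\ell_i/\kappa$ decreases, and $\dot L=\kappa^{-2}-\sinh^{-2}\kappa$. Hence

$$0<L<\min(1,\kappa/3),\quad 0<\dot L\le L/\kappa,\quad 0<\Phi\le2L^2,\quad \dot\Phi\le2\Phi/\kappa. \tag{4}$$

With $C=\dot a-\kappa\ddot a$, differentiation gives

$$B=bL,\quad \dot a=a(1-L),\quad \kappa\ddot a=4b^2L,\quad \dot C=4b^2(L^2+\Phi),\quad B-\kappa\dot B=\kappa b\Phi. \tag{5}$$

We shall also use

$$\tfrac12<\dot a<1,\qquad C>\tfrac12,\qquad B<\dot a/5. \tag{6}$$

The first two bounds follow from (5) and the limits at $\kappa=0$ and $\infty$. For the third, a Taylor expansion gives

$$\begin{aligned}4(\dot a-5B)\sinh^2\kappa&=e^{2\kappa}-1-2\kappa-10(\kappa\cosh\kappa-\sinh\kappa)\\&=\frac{\kappa^2}{2}(2-\kappa)^2+\kappa^4\left(\frac16-\frac\kappa{15}+\frac{4\kappa^2}{45}\right)+\dots>0.\end{aligned}$$

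The omitted terms are positive because $2^i>10(i-1)$ for $i\ge7$.

#### The branches

Write $U_1=Re^{t/2}$ and $U_2=\sigma Re^{-t/2}$. Then (2) becomes

$$\sigma A-be^{\mp t}=R^{2\mu}e^{\pm\mu t}.$$

For $t=0$ this gives the symmetric (SF) or antisymmetric (SDF) family,

$$R^{2\mu}=\sigma(m-\varepsilon),\qquad m=a-\sigma b.$$

For $t\ne0$, where we may take $t>0$ by reflection, it gives

$$R^{2\mu}=\frac{b\sinh t}{\sinh\mu t},\qquad \frac{\sigma A}{b}=E(t)\equiv\frac{\sinh(\mu+1)t}{\sinh\mu t}. \tag{7}$$

The function $E$ increases from $1+\nu$ to $\infty$, and $\ln E=\ln(1+\nu)+(2\mu+1)t^2/6+O(t^4)$. The bifurcation point $\kappa_b$ therefore solves

$$\varepsilon=\varepsilon_b(\kappa)\equiv a-\sigma(1+\nu)b. \tag{8}$$

We have $\dot\varepsilon_b=\dot a+\sigma(1+\nu)B>0$. For $\sigma=-1$ this uses (6) and $\mu\ge1/4$. Thus $\varepsilon_b$ increases to $\infty$, starting from $-\nu/2$ (SF) or $1+\nu/2$ (SDF), and $\kappa_b$ is unique.

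Near $\kappa_b$, $t^2$ is a smooth function of $\kappa$ with nonzero derivative. The power imbalance between the two half-lines is proportional to $U_1^2-U_2^2$, so $t$ serves as the order parameter.

#### The slope

On the branch (7), define

$$w=\operatorname{sech}t,\quad v=wE,\quad u=-\frac{d\ln w}{d\ln E},\quad \zeta=\frac{w}{E-w},\quad G=\dot a+\sigma wB,\quad I=U_1^2+U_2^2.$$

Then $\kappa P=IG$, and

$$\lambda\equiv\dot E/E=(\dot a+\sigma EB)/A,\qquad \dot w=-\lambda uw. \tag{9}$$

By (2) and (3), $H+kP=I(A-\sigma bw)/(1+\nu)$. Stationarity gives $d(H+kP)/d\kappa=\kappa P$. These two relations imply

$$\frac{\dot I}{I}=\frac{\nu G+\sigma b\dot w}{A-\sigma bw}.$$

Insert this in $\dot P/P=\dot I/I+\dot G/G-1/\kappa$. Using $A-\sigma bw=A/(1+\zeta)$, together with (5) and (9), we obtain $\dot P/P=K/(AG)$, where

$$\begin{aligned}K&=(1+\zeta)\left[\nu G^2-\frac{uw}{E}(\dot a+\sigma EB)^2\right]-\frac{AC}{\kappa}-vb^2\Phi\\&=(\nu-u)(1+\zeta)G^2+u(\dot a^2-vB^2)-\frac{AC}\kappa-vb^2\Phi.\end{aligned} \tag{10}$$

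At $t=0$ one has $w=1$, $u=3/(2\mu+1)$, $\zeta=\mu$ and $G=\dot m$. Dividing $\dot P/P$ by $\lambda$ and using the expansion of $\ln E$, we find

$$P=P_b\left[1+\frac{\Lambda(\kappa_b)}{6(\mu+\sigma r)}\,t^2+O(t^4)\right], \tag{11}$$

$$\boxed{\Lambda=(\mu+1)(2\mu+1)(1-\sigma s)-3(\mu+\sigma r)^2},\qquad r=\frac B{\dot m},\quad s=\frac{b(\dot m-\kappa\ddot m)}{\kappa\dot m^2}. \tag{12}$$

By (6), $r<1/6$ for SF and $r<1/4$ for SDF, so $\mu+\sigma r>0$. The bifurcation is therefore supercritical for $\Lambda>0$ and subcritical for $\Lambda<0$.

As $\kappa\to0$, $s\to\infty$ and $\sigma\Lambda\to-\infty$. As $\kappa\to\infty$, $r,s\to0$ and $\Lambda\to1+3\mu-\mu^2$. This limit is the polynomial of Ref. [3], whose positive root is $\mu_*$.

### The self-focusing nonlinearity

#### The unique tricritical point

We show that $\Lambda$ is strictly increasing. Put

$$W=\dot m-\kappa\ddot m,\qquad \Psi=W/\dot m,\qquad J=\dot W/W-2\ddot m/\dot m.$$

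The key estimates are

$$\Psi\ge\tfrac12,\qquad J\le\tfrac12. \tag{13}$$

To prove them, let $\xi=\kappa/2$, $\tau=\tanh\xi$, $S=\operatorname{sech}^2\xi$ and $Y=\xi^2S$. Then $m=\xi(1+\tau)$, and

$$2\dot m=1+\tau+\xi S,\qquad 2\ddot m=S(1-\xi\tau),\qquad 2W=1+\tau-\xi S+2\tau Y,$$

$$J=\frac{S(1-\xi\tau)(3\xi\tau-2\Psi)+Y}{2W}.$$

The elementary bounds $\xi S\le\min(\tau,\frac12)$ and $Y\le\frac12$ give $\frac12\le\Psi\le\frac32$ and $2W\ge1+2\tau Y$.

If $\xi\tau>1$, the first term in the numerator of $J$ is negative, so $J\le\frac12$. If $\xi\tau\le1$, that term is at most $S(1-\xi\tau)(3\xi\tau-1)\le S\xi^2\tau^2$. Hence

$$J\le\frac{Y(1+\tau^2)}{1+2\tau Y}\le\frac{1+\tau^2}{2+2\tau}\le\frac12,$$

which proves (13).

Now put $h=1/(2\dot m\sinh\kappa)$ and $p=\kappa L$, so that $s=h\Psi$ and $r=hp$. Since $\dot s/s=J-\coth\kappa<-\frac12\coth\kappa$, Eqs. (13) and (4) give

$$\kappa\dot s<-\frac{h(1+p)}4,\qquad \frac{\dot r}{r}\le\frac{1-p}\kappa-\frac{\ddot m}{\dot m}. \tag{14}$$

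If $\ddot m\ge0$, then $\kappa\dot r\le hp(1-p)$. Also $\frac75p(1-p)<\frac14(1+p)$, because $28p^2-23p+5$ has no real root.

If $\ddot m<0$, then $\xi>1$ and $-\ddot m/\dot m\le S(\xi-1)<1-2/\kappa$. As $(1-p)/\kappa=2/\kappa-\coth\kappa$, it follows that $\dot r<0$.

In both cases $\dot s<0$ and $\dot s+\frac75\dot r<0$. Moreover,

$$0<6(\mu+\sigma r)<6\mu+1<\tfrac75(\mu+1)(2\mu+1).$$

Consequently,

$$\sigma\dot\Lambda=-(\mu+1)(2\mu+1)\dot s-6(\mu+\sigma r)\dot r>0. \tag{15}$$

In view of its limits, $\Lambda$ has exactly one zero $\kappa_c$ if $\mu<\mu_*$, and is negative everywhere otherwise. We set $\varepsilon_c=\varepsilon_b(\kappa_c)$.

At fixed $\kappa$, the ratio $(\mu+r)^2/[(\mu+1)(2\mu+1)]$ increases with $\mu$, because $r<\frac12$. Hence $\kappa_c$ increases with $\mu$, and by (8) so does $\varepsilon_c$. As $\mu\to\mu_*$, both tend to $\infty$. As $\mu\to0$, $\kappa_c$ stays bounded and $\varepsilon_c\to-\infty$. This proves Theorem 1(a), apart from the cubic value.

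#### The cubic model

For $\mu=1$ one has $E=2\cosh t$, $u=1$, $v=2$ and $I=A$. Put $n=be^{-\kappa}$, so that $a^2-2b^2=\kappa^2-n^2$ and $\dot n=-(1+L)n$. The power of the asymmetric states reduces to

$$P=1+\frac{n^2(1+L)-\varepsilon\dot a}{\kappa},\qquad \kappa^2\dot P=\varepsilon C-N. \tag{16}$$

Here $N=(\partial_\kappa-\kappa\partial_\kappa^2)(a^2/2-b^2)$, that is,

$$N=aC+2\kappa b^2\Phi-\kappa(\dot a^2-2B^2)=\kappa n^2\Omega,\qquad \Omega=\frac1\kappa+2+4L+L^2+\Phi.$$

By (4),

$$\dot\Omega\le\frac L\kappa+\left(\frac{3L}\kappa-\frac1{\kappa^2}\right)+\frac{6L^2}\kappa\le\frac L\kappa+\frac94L^2+2L<L\Omega.$$

Therefore

$$\dot N/N<1/\kappa-\theta,\qquad \theta\equiv2+L. \tag{17}$$

In particular, $N/C$ and $N/b$ decrease for $\kappa\ge\ln2$.

By (16), the tricritical point is the crossing of the increasing function $\varepsilon_b=b(e^\kappa-2)$ with the decreasing function $N/C$. At $\kappa=0.92$ the formulas give, to five decimals,

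$$b=0.43586,\quad L=0.29065,\quad C=0.55495,\quad N=0.12354.$$

Thus $0.2219<\varepsilon_b<N/C<0.2227$ at this point. The crossing value lies between $\varepsilon_b(0.92)$ and $(N/C)(0.92)$, which completes the proof of Theorem 1(a). The tricritical state has $k\approx0.424$ and $P\approx0.855$.

Equation (16) also shows why the argument of Ref. [9] fails. That argument concludes from $P_b<P(\kappa=\infty)=1$ that the transition is of the second kind. But $P\simeq1-\varepsilon/\kappa$ at large $\kappa$, so the limit is approached from below for every $\varepsilon>0$. The branch can thus start below 1, go backward, and then turn. The condition $P_b<1$ only decides whether the stable part of the branch reaches the power $P_b$.

#### At most one turning point

Let $0<\mu\le1$ and $\varepsilon>0$. The asymmetric branch exists for all $\kappa\ge\kappa_b$, $t$ increases along it, and $\dot P$ has the sign of $K$. We first bound the functions of $t$ that enter (10).

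**Lemma 1.** *For $0<\mu<1$, the functions $u$ and $v$ decrease with $t$, and*

$$1\le u\le\frac3{2\mu+1},\quad 2\le v\le1+\nu,\quad 0<\zeta\le\mu,\quad u-1\ge\tfrac23(\nu-1)\zeta.$$

*Proof.* Let $j(x)=(x\coth x)'$. Then $d\ln E/dt=\int_\mu^{\mu+1}j(yt)\,dy$, which equals $\tanh t$ for $\mu=1$. Thus

$$\frac1u=\int_\mu^{\mu+1}j(yt)\,dy\bigg/\int_1^2j(yt)\,dy.$$

With $X=2x$ one has $j=(\sinh X-X)/(\cosh X-1)$, and

$$\frac{xj'}{j}=\frac{\sum_{i\ge2}(2i+1)(2i-2)X^{2i+1}/(2i+1)!}{\sum_{i\ge2}(4^i-2i-2)X^{2i+1}/(2i+1)!}.$$

When $i$ increases by one, $(2i+1)(2i-2)$ grows by a factor below 3, while $4^i-2i-2$ grows by a factor above 4. A quotient of power series with positive coefficients decreases if the ratio of their coefficients decreases [11]. So $xj'/j$ decreases.

Now $t\,\partial_t\ln\int j(yt)\,dy$ is the average of this function at $x=yt$, with weight $j(yt)$. The average is larger over $[\mu,\mu+1]$ than over $[1,2]$. Hence $u$ decreases, from $3/(2\mu+1)$ to 1. Since $d\ln v/d\ln E=1-u$, the function $v$ decreases too, from $1+\nu$ to 2.

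Direct calculation gives

$$\zeta=\frac{\sinh\mu t}{\sinh t\cosh(\mu+1)t}\le\mu,\qquad \frac{1-1/u}{\zeta}=\frac{\mu\sinh2t-\sinh2\mu t}{2\sinh^2\mu t\,\tanh(\mu+1)t}.$$

By its Taylor series, the last numerator is at least $\mu(1-\mu^2)(\sinh2t-2t)$. Also

$$\sinh2t-2t=4\int_0^t\sinh^2y\,dy\ge\tfrac43\sinh^2t\tanh t.$$

The denominator is at most $2\mu^2(1+\mu)\sinh^2t\tanh t$. The quotient is therefore at least $\frac23(\nu-1)$. Finally, $u-1\ge1-1/u$. ∎

**Lemma 2.** *At every zero of $K$ with $\kappa\ge\kappa_b$, one has $\dot K>0$.*

*Proof.* On the branch $e^\kappa=a/b\ge E\ge2$, so $\kappa\ge\ln2$ and $L>0.22$. Put $\Gamma=(1+\zeta)G^2\ge\dot a^2$. Equation (10) reads

$$\kappa K=\varepsilon C-N+\kappa\rho,\qquad \rho=(\nu-u)\Gamma+(u-1)\dot a^2-(uv-2)B^2-(v-2)b^2\Phi.$$

At a zero, $N=\varepsilon C+\kappa\rho$. Then (17) and $\dot C>0$ give

$$\kappa\dot K>(\theta-1/\kappa)\,\varepsilon C+\kappa(\dot\rho+\theta\rho).$$

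It suffices to show that $\dot\rho+\theta\rho\ge0$ there. For $\mu=1$, $\rho\equiv0$.

For $\mu<1$, put $\eta=(\nu-u)/(\nu-1)$. Lemma 1 gives

$$0\le\eta\le1-\tfrac23\zeta,\qquad 0\le uv-2\le3(\nu-1),\qquad 0\le v-2\le\nu-1. \tag{18}$$

*Step 1: a bound on $\lambda$.* By (18), (4) and (6), $\rho\ge(\nu-1)(\dot a^2-5B^2)>0$. Hence $\varepsilon<N/C<2N$ at the zero. Since $A\ge2b$,

$$\lambda-1=(1-L)\frac\varepsilon A\le(1-L)\min\left(\frac{e^\kappa}2-1,\ \frac Nb\right).$$

For $\kappa\le\ln\frac52$, this is below $0.78/4$. For larger $\kappa$, it is at most the value of the decreasing function $(1-L)N/b$ at $\ln\frac52$. At that point $1-L<0.711$, $\kappa b<0.4$, $e^{-2\kappa}=0.16$ and $\Omega<4.51$. The product of these four bounds is below $0.21$. Thus $\lambda<1.21$.

*Step 2: the derivative of $\Gamma$.* From (9) and $\dot B\ge-LB$,

$$\frac{\dot\Gamma}\Gamma\ge\frac{2\ddot a}G-\frac{2wB}{G}(L+\lambda u)-\lambda(1+u)\zeta.$$

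Here $wB/G<\frac16$ and $u(\frac13+\zeta)\le(1+3\mu)/(1+2\mu)\le\frac43$. Therefore

$$\dot\Gamma+\theta\Gamma\ge2\dot a\ddot a+\left[2+\tfrac23L-\lambda(\zeta+\tfrac43)\right]\Gamma\ge2\dot a\ddot a+\beta\Gamma,\qquad \beta=0.53-1.21\zeta.$$

*Step 3: the derivative of $\rho$.* The terms containing $\dot u$ or $\dot v$ add up to

$$-\dot u\,(\Gamma-\dot a^2)-(\dot uv+u\dot v)B^2-\dot v\,b^2\Phi\ge0.$$

By (4), both $Q=B^2$ and $Q=b^2\Phi$ satisfy $\dot Q+\theta Q\le(2-L+2/\kappa)Q$. Using (18) and $b^2\Phi\le2B^2$, we obtain

$$\frac{\dot\rho+\theta\rho}{\nu-1}\ge\Big[2.22(1-\eta)\dot a^2+\eta\beta\Gamma\Big]+\Big[2\dot a\ddot a-5B^2(2-L+2/\kappa)\Big].$$

Equations (4)–(6) give $2\dot a\ddot a\ge12B^2/\kappa^2$. Since $10/\kappa-12/\kappa^2\le25/12$, the second bracket exceeds $-11B^2>-0.44\,\dot a^2$.

The first bracket is at least $0.46\,\dot a^2$:

- If $\beta\ge0$, then $\zeta<\frac12$. The bracket is at least $[\beta+\frac23\zeta(2.22-\beta)]\dot a^2\ge(0.53-0.09\zeta)\dot a^2$.
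- If $\beta<0$, use $\eta\Gamma\le(1-\frac23\zeta)(1+\zeta)\frac{36}{25}\dot a^2\le\frac32\dot a^2$. The bracket is at least $(1.48\zeta+1.5\beta)\dot a^2=(0.795-0.335\zeta)\dot a^2$, and $\zeta\le1$.

The sum of the two brackets is positive. ∎

By Lemma 2, $K$ has at most one zero, and is positive after it. It is also positive somewhere. For $\mu<1$ this follows from $P\ge(A-b)^\nu/(2\kappa)\to\infty$. For $\mu=1$ it follows from $P\to1$ from below.

The sign of $K(\kappa_b)$ is that of $\varepsilon-\varepsilon_c$. Hence, for $\varepsilon\ge\varepsilon_c$, $\dot P>0$ at all $\kappa>\kappa_b$. For $\varepsilon<\varepsilon_c$, the power falls to a single minimum $P_f$ and then rises to $P_\infty$.

#### Stability

On the symmetric family, $P=2(m-\varepsilon)^\nu\dot m/\kappa$, so

$$\frac{\dot P}P=\frac{\nu\dot m}{m-\varepsilon}-\frac\Psi\kappa.$$

This is positive for $\kappa\le2$, where $\Psi\le1$ and $\kappa\dot m>m$. For $2<\kappa\le\kappa_b$ we have $m-\varepsilon\le\nu b$ and $s\le3/(2\sinh\kappa)<1$, so $\dot P/P\ge(\dot m/b)(1-s)>0$. The power thus increases from 0 to $P_b$.

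Let $\mathcal L_+$ and $\mathcal L_-$ be the second variations of $H+kP$ in the real and imaginary directions. We use the Vakhitov–Kolokolov criterion [12,13] in the following standard form. Suppose that $\mathcal L_-\ge0$ has kernel spanned by $U$, and that $\mathcal L_+$ is invertible.

- If $\mathcal L_+$ has one negative eigenvalue and $dP/dk>0$, the state is stable.
- If it has one negative eigenvalue and $dP/dk<0$, or if it has two, the state is unstable and is not a local minimum of $H$ at fixed $P$.

By (3), the numbers of negative and zero eigenvalues of $\mathcal L_\pm$ are those of the matrices

$$M_-=b\begin{pmatrix}e^{-t}&-1\\-1&e^{t}\end{pmatrix},\qquad M_+=M_--2\mu R^{2\mu}\operatorname{diag}(e^{\mu t},e^{-\mu t}).$$

The matrix $M_-$ is nonnegative, with kernel spanned by $(U_1,U_2)$.

For symmetric states, $M_+$ has the eigenvalues $-2\mu(m-\varepsilon)$ and $2b-2\mu(m-\varepsilon)$. The second is positive for $\kappa<\kappa_b$ and negative for $\kappa>\kappa_b$.

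For asymmetric states,

$$\det M_+=4\mu bR^{2\mu}\left[\frac{\mu\sinh t}{\sinh\mu t}-\cosh(\mu+1)t\right]<0,$$

because $\mu\sinh t/\sinh\mu t\le(\sinh t)/t<\cosh t$. So $M_+$ has exactly one negative eigenvalue. Together with the signs of $\dot P$, this proves the stability statements of Theorem 2.

#### The ground state

For a function $f$ of power $P$, let $I=|f_1|^2+|f_2|^2$. Apply (3) with $\kappa=I/P$, and use $a-b\ge\kappa-1$. This gives

$$H\ge\frac{I^2}{2P}-(1+\varepsilon)I-\frac{I^{\mu+1}}{\mu+1}.$$

For $P<P_\infty$, minimizing sequences therefore have bounded $I$, and are bounded in $H^1$.

The trial function $\sqrt{P\kappa}\,e^{-\kappa|x-1/2|}$ gives

$$\inf H\le\frac{P\kappa^2}2-\varepsilon P\kappa-\frac{(P\kappa)^{\mu+1}}{\mu+1}\quad\text{for all }\kappa>0. \tag{19}$$

So the infimum is negative. It equals $-\infty$ if $\mu=1$ and $P\ge1$, and also at every power if $\mu>1$. For $\mu=1$ it tends to $-\infty$ as $P\to1$ from below.

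For $P<P_\infty$, a weak limit $f$ of a minimizing sequence has $H(f)\le\inf H<0$. Since $H(cf)\le c^2H(f)$ for $c>1$, it must carry the full power, so it is a GS. Then $|f|$ is a GS too, hence a positive stationary state. Equality of the two kinetic energies forces the phase of $f$ to be constant.

By the preceding subsection, a GS is either symmetric with $P\le P_b$, or lies on the rising part of the asymmetric branch. For $\varepsilon\ge\varepsilon_c$, this leaves one candidate at each power, and proves Theorem 2(a).

Let $\varepsilon<\varepsilon_c$. Denote by $k_s(P)<k_u(P)<k_a(P)$ the propagation constants on the symmetric, falling and rising branches. Two candidates compete only for powers between $P_f$ and $\min(P_b,P_\infty)$. Since $dH/dP=-k$ on each branch, their energy difference $\Delta=H_a-H_s$ satisfies

$$\frac{d\Delta}{dP}=k_s-k_a<0,\qquad \Delta(P_f)=\int_{P_f}^{P_b}(k_u-k_s)\,dP>0.$$

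If $P_b<P_\infty$, then $\Delta(P_b)=\int_{P_f}^{P_b}(k_u-k_a)\,dP<0$. Otherwise $\mu=1$, and (19) shows that $\Delta\to-\infty$ as $P\to1$. In both cases $\Delta$ has exactly one zero $P_1$, inside the interval. At $P_1$, both $t$ and $k$ jump. This completes the proof of Theorem 2.

### The self-defocusing nonlinearity

For $\sigma=-1$ we have $m(\kappa)=2a(\xi)$, with $\xi=\kappa/2$. Hence $\dot m=\dot a(\xi)$, $\ddot m>0$ and $W=C(\xi)$. Equations (4)–(6) give

$$\Psi>\tfrac12,\qquad J<\frac{\dot C(\xi)}{2C(\xi)}<12B^2(\xi)<\frac{12}{25}.$$

So (13) holds again, and the derivation of (14) and (15) for the case $\ddot m\ge0$ applies unchanged. Now $\Lambda$ decreases strictly from $+\infty$ to $1+3\mu-\mu^2$. It is positive everywhere for $\mu\le\mu_*$, and changes sign exactly once for $\mu>\mu_*$.

This proves Theorem 1(b). In particular, the cubic bifurcation is supercritical for every $\varepsilon>3/2$, as observed numerically in Ref. [9] for three values of $\varepsilon$.

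## Discussion

Formula (12) replaces the single critical power of the two-mode theory by an exact tricritical curve, valid at all separations. The curve belongs to the SF model for $\mu<\mu_*$ and to the SDF model for $\mu>\mu_*$.

For $\mu\le1$, the local type of the SF bifurcation also decides the order of the GS transition. The curve $\varepsilon_c(\mu)$ crosses zero at $\mu\approx0.82$, the root of $\Lambda=0$ with $\kappa=\ln(1+1/\mu)$. For smaller powers, attractive wells always give a continuous transition. For larger $\mu\le1$, both kinds occur. At their common boundary, Lemma 2 shows that the asymmetry grows as $(P-P_b)^{1/4}$.

In the cubic model, the range of the transition of the first kind is three times as wide as reported in Ref. [9]. The numerical estimate $0.07<\varepsilon<0.08$ given there was obtained with Gaussian wells of finite width. Finite width is known to favor the supercritical type [8], but we have not examined whether it accounts for that estimate. Our results concern the ideal δ-functions.

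For SF with $\mu>1$, where no GS exists, and for the SDF excited states, we have determined only the type of the bifurcation. The number of turning points in those cases, and the stability of sign-changing states, are not addressed here.

## Data availability

No data or simulations were used. All decimal values are evaluations of the closed formulas above.
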